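\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\xx{{\mathbf x}}
\def\gp{{\rm gp}}
\def\sat{{\rm sat}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Bass Numbers over Semigroup Rings]{Bass Numbers over Semigroup
Rings:\\ A Short Proof of the Helm--Miller Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helm and Miller proved that the saturation of an affine semigroup $Q$ is
simplicial exactly when all local cohomology modules of finitely
generated graded $k[Q]$-modules, with monomial support, have finite Bass
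numbers.  We give a short proof of their theorem in full.  In the
simplicial case, the monomials on the extreme rays act bijectively on the
relevant $\Ext$ modules outside bounded strips of degrees, so those that
act as zero confine the modules to these strips.  In the remaining case,
an infinite-dimensional socle comes from a new extreme ray that appears
when some facet inequalities of $Q$ are dropped.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A finitely generated module $M$ over a noetherian ring $R$ has finite
Bass numbers, but its local cohomology modules $H^j_I(M)$ may not.  The
first counterexample, due to Hartshorne \cite{Har}, is a module with
infinite-dimensional socle over the semigroup ring of the cone over a
square.  On the positive side, Huneke and Sharp \cite{HS} and Lyubeznik
\cite{Lyu} proved finiteness for $H^j_I(R)$ when $R$ is regular and
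contains a field, and Yanagawa \cite{Yan1} proved it for monomial ideals
$I$ when $M$ is the canonical module of a normal simplicial semigroup
ring.

For affine semigroup rings, Helm and Miller \cite[Theorem~7.1]{HM} found
the exact dividing line: finiteness holds for all graded $I$ and $M$ if
and only if the saturation of the semigroup is simplicial, and any
failure is visible in a canonical module at a prime of dimension~2.
Their proof of finiteness uses the \v Cech hull and its derived functors,
two spectral sequences, an analysis of the shifts in minimal injective
resolutions, and the combinatorics of essential sets and partial
saturations.  Their converse rests on Yanagawa's topological formula for
the local cohomology of the canonical module.  Other descriptions of
these modules have appeared since \cite{HM2,Hsi,MY}, but we know of no
other proof of the full theorem.

The proof given here needs none of this machinery.  We observe that
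bijectivity of certain multiplication maps passes from localizations of
the ring to local cohomology (Section~\ref{sec:fd}), and from there to
the $\Ext$ modules that define Bass numbers, where it forces finiteness
(Section~\ref{sec:finite}).  Unsaturated semigroups require no extra
work.  For the converse, we identify the local cohomology module in
question as the dual of $(R_x \cap R_y)/R$ for two monomials $x$ and $y$,
and find infinitely many minimal generators of the latter along a single
ray (Section~\ref{sec:socles}).  Beyond basic facts on local cohomology
and polyhedral cones, we use only Hochster's theorem and graded local
duality (Section~\ref{sec:rings}), and these only for the converse.

Several ingredients have precedents.  The condition in
Section~\ref{sec:fd} adapts Miller's finitely determined modules over a
polynomial ring \cite{Mil}; related bijectivity statements appear in
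\cite{Mus,Yan2} and in the straight modules of \cite[Section~5]{HM}.
Reaching local cohomology through a class of modules that contains the
localizations of $R$ and is closed under kernels and cokernels is the
strategy of \cite{Lyu}.  The duality in Section~\ref{sec:socles} is a
semigroup analogue of the bigraded duality of Herzog and Rahimi
\cite{HR}; see also \cite{CCHS}.  Finally, the use of an edge disjoint
from a facet, and the reduction of the converse to the saturated case,
are retained from \cite[Section~7]{HM}.  No result of \cite{HM} is
assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semigroup rings}\label{sec:rings}

Throughout, $k$ is a field, $Q$ is a finitely generated submonoid of
$\ZZ^d$ with $Q^\gp = \ZZ^d$, and $R = k[Q]$ has the monomial basis
$\{\xx^a \mid a \in Q\}$.  ``Graded'' means $\ZZ^d$-graded, so the graded
ideals are the monomial ideals.  Shifts are written
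$N(\beta)_\alpha = N_{\alpha+\beta}$.

Let $C = \RR_+Q$.  The saturation $Q^\sat = C \cap \ZZ^d$ consists of the
lattice points having a positive multiple in $Q$, and $k[Q^\sat]$ is a
finitely generated $R$-module.  Write
$$
  C = \{\alpha \in \RR^d \mid \tau_1(\alpha) \geq 0, \ldots,
  \tau_r(\alpha) \geq 0\}
$$
with one integral functional $\tau_i$ for each facet.  None of these
inequalities is redundant, and the linear span of a face is cut out by
the $\tau_i$ that vanish on it.  The saturation is \emph{simplicial
modulo units} if $\tau_1,\ldots,\tau_r$ are linearly independent.  When
$Q$ has trivial unit group, this says that $C$ is the cone over a
simplex, and $Q^\sat$ is then called \emph{simplicial}.

A \emph{face} $F$ of $Q$ is the intersection of $Q$ with a face of $C$.
The monomials with degrees outside $F$ span a prime $\pp$, and all graded
primes arise in this way.  The \emph{dimension} of $\pp$ is
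$\dim R/\pp = \dim \RR F$.

The \emph{Bass numbers} of an $R$-module $N$ at a prime $P$ are
$$
  \mu_j(P,N) = \dim_{R_P/PR_P} \Ext^j_R(R/P,N)_P .
$$
When $P$ and $N$ are graded, they also count the indecomposable summands
associated to $P$ in a minimal graded injective resolution of $N$
\cite{GW}.

If $Q$ has trivial unit group, let $\mm$ be the maximal graded ideal.
The \emph{socle} of $N$ is the submodule annihilated by $\mm$, a vector
space of dimension $\mu_0(\mm,N)$.  The \emph{graded dual} $N^\vee$ of a
graded module has components $(N^\vee)_\alpha = \Hom_k(N_{-\alpha},k)$.
If in addition $Q$ is saturated, then $R$ is Cohen--Macaulay by
Hochster's theorem \cite{Hoc}.  Graded local duality
\cite[Theorem~2.2.2]{GW} then says that the canonical module $\omega_R$,
a finitely generated graded module, satisfies
\begin{equation}\label{eqn:duality}
  \Ext^{d-j}_R(N,\omega_R) \cong H^j_\mm(N)^\vee
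\end{equation}
for all $j$, naturally in the finitely generated graded module $N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely determined modules}\label{sec:fd}

In this section and the next, $Q^\sat$ is simplicial modulo units.  Since
the $\tau_i$ are independent, there are lattice points $e_1,\ldots,e_r$
with
$$
  \tau_i(e_i) > 0 \quad\text{and}\quad \tau_\ell(e_i) = 0
  \text{ for } \ell \neq i.
$$
They lie in $Q^\sat$, so after passing to multiples we may take them in
$Q$.  Set $x_i = \xx^{e_i}$.

\begin{defn}\label{defn:fd}
A graded $R$-module $N$ is \emph{finitely determined} if there is an
integer $c$ such that, for all $\alpha \in \ZZ^d$,
\begin{enumerate}
\item[(a)] $\dim_k N_\alpha \leq c$, and
\item[(b)] $x_i : N_{\alpha-e_i} \to N_\alpha$ is bijective for each $i$
with $|\tau_i(\alpha)| > c$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma:closed}
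The class of finitely determined modules is closed under shifts, finite
direct sums, and kernels and cokernels of degree-preserving maps.  Hence
it contains the cohomology of any complex of such modules and maps.
\end{lemma}

\begin{proof}
For a shift by $\beta$, add $\sum_i |\tau_i(\beta)|$ to the constant.
For a direct sum, add the constants.  Given $\phi : N \to N'$, let $c$ be
the larger of the two constants.  Condition~(a) passes to submodules and
quotients.  If $|\tau_i(\alpha)| > c$, then $x_i$ identifies the linear
map $\phi_{\alpha-e_i}$ with $\phi_\alpha$, so it identifies their
kernels and their cokernels.
\end{proof}

\begin{lemma}\label{lemma:localization}
The localization $R_f$ at any monomial $f = \xx^b$ is finitely
determined.
\end{lemma}

\begin{proof}
As $R_f \subseteq k[\ZZ^d]$, its graded pieces have dimension at most~1,
and $x_i$ acts injectively.  It remains to show that $\tau_i$ is bounded
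on the degrees in which the ring $A = R_f/x_iR_f$ is nonzero.

Suppose $a \in Q$ and $\tau_i(a) > 0$.  For large $n$, every $\tau_\ell$
is nonnegative on $na - e_i$, so $m(na-e_i) \in Q$ for some $m \geq 1$.
Thus $x_i$ divides $\xx^{mna}$, and $\xx^a$ is nilpotent in $A$.  In
particular, $A = 0$ if $\tau_i(b) > 0$.  If $\tau_i(b) = 0$, then $A$ is
generated as a $k$-algebra by $f^{-1}$ and finitely many monomials of
$R$, and each of these generators is nilpotent or has degree in
$\ker\tau_i$.  Therefore $\tau_i$ is bounded on the degrees of their
nonzero products.
\end{proof}

\begin{prop}\label{prop:lc}
If $M$ is a finitely generated graded module and $I$ is a graded ideal,
then every $H^j_I(M)$ is finitely determined.
\end{prop}

\begin{proof}
For a monomial $f$, localizing a graded presentation of $M$ exhibits
$M_f$ as the cokernel of a map between finite direct sums of shifts of
$R_f$.  The \v Cech complex of $M$ on monomial generators of $I$ consists
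of finite direct sums of such modules $M_f$, and its cohomology is
$H^\bullet_I(M)$.  Apply Lemmas~\ref{lemma:closed}
and~\ref{lemma:localization}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness in the simplicial case}\label{sec:finite}

The argument is clearest at the maximal ideal, when $Q$ has trivial unit
group.  If $N$ is finitely determined then so is $\Ext^j_R(k,N)$.  But
every $x_i$ acts on this module as zero, so it vanishes outside the box
$|\tau_1|,\ldots,|\tau_d| \leq c$ and has finite dimension.  The same
reasoning applies at every prime.

\begin{prop}\label{prop:bass}
A finitely determined module $N$ has finite Bass numbers at every prime
$P$ of $R$, graded or not.
\end{prop}

\begin{proof}
The monomials in $P$ generate a graded prime $\pp$; let $F$ be its face.
Computing $E = \Ext^j_R(R/\pp,N)$ from a resolution of $R/\pp$ by graded
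free modules of finite rank, we see from Lemma~\ref{lemma:closed} that
$E$ is finitely determined, say with constant $c$.  If $\tau_i$ vanishes
on $F$, then $x_i \in \pp$ annihilates $E$, so
Definition~\ref{defn:fd}(b) gives
$$
  E_\alpha = 0 \quad\text{whenever}\quad |\tau_i(\alpha)| > c .
$$
The common kernel in $\ZZ^d$ of these $\tau_i$ is $\ZZ^d \cap \RR F$, in
which $F^\gp$ has finite index.  Hence the degrees of $E$ lie in finitely
many cosets of $F^\gp$.

Let $R'$ and $E'$ be obtained from $R$ and $E$ by inverting $\xx^a$ for
all $a \in F$.  The degrees of $E'$ lie in the same cosets.  Each
$E'_\alpha$ has dimension at most $c$, because any $c+1$ of its elements
can be written over a common denominator $\xx^a$ with numerators in
$E_{\alpha+a}$.  Graded pieces in the same coset differ by multiplication
by a unit of $R'$, so $E'$ is finitely generated over $R'$.  None of the
inverted monomials lies in $P$, and therefore $E_P$ is finitely generated
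over $R_P$.

To pass from $R/\pp$ to $R/P$ we use a standard induction (compare
\cite{HK}).  We claim that $\Ext^j_R(L,N)_P$ is finitely generated over
$R_P$ for every finitely generated $R/\pp$-module $L$.  This is trivial
for $j < 0$.  An exact sequence $0 \to L' \to (R/\pp)^s \to L \to 0$
yields an exact sequence
$$
  \Ext^{j-1}_R(L',N)_P \to \Ext^j_R(L,N)_P \to (E_P)^s,
$$
so the claim follows by induction on $j$.  Now take $L = R/P$.
\end{proof}

\begin{thm}[Helm--Miller]\label{thm:finite}
Suppose $Q^\sat$ is simplicial modulo units.  Then all Bass numbers of
$H^j_I(M)$ are finite whenever $I$ is a graded ideal and $M$ is a
finitely generated graded $k[Q]$-module.
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:lc} and~\ref{prop:bass}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Socles of infinite dimension}\label{sec:socles}

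We now drop the simplicial hypothesis, and assume for the rest of the
paper that $Q$ has trivial unit group.  The main theorem is the
following.

\begin{thm}[{Helm--Miller \cite[Theorem~7.1]{HM}}]\label{thm:main}
For a $d$-dimensional affine semigroup $Q$ with trivial unit group,
saturated or not, these conditions are equivalent.
\begin{enumerate}
\item The saturation $Q^\sat$ is simplicial.
\item The modules $H^j_I(M)$ have finite Bass numbers for all $j$, all
graded ideals $I$, and all finitely generated graded $k[Q]$-modules $M$.
\item The socle of $H^{d-1}_\pp(\omega_{k[Q^\sat]})$ is finitely
generated for all graded primes $\pp \subset k[Q]$ of dimension~$2$.
\end{enumerate}
\end{thm}

In (2) it makes no difference whether the degrees of $M$ are required to
lie in $Q$, since a shift moves any finite set of generators into degrees
in $Q$.

For the next two results, let $Q$ be saturated, and let $\pp$ be the
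prime of a 2-dimensional face $F$.  Choose nonzero $a,b \in Q$ on the two
extreme rays of $F$, and put $x = \xx^a$ and $y = \xx^b$.

\begin{prop}\label{prop:dual}
$H^{d-1}_\pp(\omega_R) \cong L^\vee$, where $L = (R_x \cap R_y)/R$.
\end{prop}

\begin{proof}
For a graded module $N$, let $K(N)$ be the \v Cech complex
$$
  0 \to N \to N_x \oplus N_y \to N_{xy} \to 0.
$$
Then $H^1K(R) = L$.  Also $H^1K(R/\pp^n) = H^1_\mm(R/\pp^n)$, because
$\pp + (x,y)$ has radical $\mm$: the only face of $F$ containing neither
$a$ nor $b$ is the origin.

Let $\sigma$ be the sum of those $\tau_i$ that vanish on $F$.  Since
$\sigma \geq 1$ on $Q \smallsetminus F$ and $\sigma(a) = \sigma(b) = 0$,
the kernel $K(\pp^n)$ of the surjection $K(R) \to K(R/\pp^n)$ vanishes in
every degree $\alpha$ with $\sigma(\alpha) < n$.  Thus the compatible
maps $L \to H^1_\mm(R/\pp^n)$ are bijective in any fixed degree once $n$
is large.  Dualizing and using~\eqref{eqn:duality}, we obtain
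\[
  H^{d-1}_\pp(\omega_R)
  = \varinjlim \Ext^{d-1}_R(R/\pp^n,\omega_R)
  \cong \varinjlim H^1_\mm(R/\pp^n)^\vee
  \cong L^\vee. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:socle}
If some facet of $C$ contains neither $a$ nor $b$, then the socle of
$H^{d-1}_\pp(\omega_R)$ has infinite dimension.
\end{cor}

\begin{proof}
The socle of $L^\vee$ is $(L/\mm L)^\vee$, so we must show that
$L/\mm L$ is nonzero in infinitely many degrees.

Since $Q$ is saturated, $\xx^\alpha$ lies in $R_x$ if and only if
$\alpha + na \in C$ for large $n$, which means that
$\tau_i(\alpha) \geq 0$ whenever $\tau_i(a) = 0$.  The same holds for $y$
and $b$.  Hence the degrees of $R_x \cap R_y$ are the lattice points of
the rational cone
$$
  C' = \{\alpha \in \RR^d \mid \tau_i(\alpha) \geq 0 \text{ whenever }
  \tau_i(a) = 0 \text{ or } \tau_i(b) = 0\}.
$$
This cone is pointed, as $C' \cap -C' = \RR a \cap \RR b = 0$, so it is
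generated by its extreme rays.  It strictly contains $C$, because a facet
inequality has been dropped.  Therefore some extreme ray $\rho$ of $C'$
is not contained in $C$.

Let $v$ be any of the infinitely many nonzero lattice points on $\rho$.
Then $L_v \neq 0$.  If $(\mm L)_v$ were nonzero, we would have $v = q + w$
with $0 \neq q \in Q$ and $w \in C'$.  Extremality would force
$q \in \rho$, and hence $\rho \subseteq C$.  So $(L/\mm L)_v \neq 0$.
\end{proof}

\begin{example}
Let $R = k[x,y,xz,yz]$ and $\pp = (xz,yz)$.  Then
$R_x \cap R_y = k[x,y,z]$, and $L/\mm L$ has basis $z,z^2,z^3,\ldots$.
As $R$ is a hypersurface, $\omega_R$ is a shift of $R$, so $H^2_\pp(R)$
has infinite-dimensional socle.  This is the graded form of Hartshorne's
example \cite{Har}.
\end{example}

It remains to find a face to which Corollary~\ref{cor:socle} applies.

\begin{lemma}\label{lemma:edge}
If $Q^\sat$ is not simplicial, then $C$ has a $2$-dimensional face and a
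facet containing neither of the two extreme rays of that face.
\end{lemma}

\begin{proof}
Suppose there is no such pair.  Fix $i$, and choose $a$ on an extreme ray
with $\tau_i(a) > 0$.  Let $b_1,\ldots,b_s$ generate the other extreme
rays of the 2-dimensional faces containing $a$.  The vectors
$a,b_1,\ldots,b_s$ span $\RR^d$, because a vertex of a polytope and its
neighbors affinely span the polytope.  By assumption, any $\tau_\ell$
with $\tau_\ell(a) > 0$ vanishes on $b_1,\ldots,b_s$.  Such a $\tau_\ell$
is therefore a positive multiple of $\tau_i$, so $\ell = i$.  Thus each
$\tau_i$ is nonzero at a point where all the others vanish, and
$\tau_1,\ldots,\tau_r$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:finite} gives $(1) \Rightarrow (2)$.  The graded module
$\omega = \omega_{k[Q^\sat]}$ is finitely generated over $k[Q]$, and the
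dimension of a socle is a Bass number, so $(2) \Rightarrow (3)$.

Suppose (1) fails.  Take a 2-dimensional face of $C$ as in
Lemma~\ref{lemma:edge}, and let $\pp \subset k[Q]$ and
$\tilde\pp \subset k[Q^\sat]$ be the corresponding primes.  Each monomial
of $\tilde\pp$ has a power in $\pp$, so $\tilde\pp$ is the radical of
$\pp\,k[Q^\sat]$ and $H^{d-1}_\pp(\omega) = H^{d-1}_{\tilde\pp}(\omega)$.
By Corollary~\ref{cor:socle}, an infinite-dimensional subspace of this
module is annihilated by the maximal graded ideal of $k[Q^\sat]$, and
hence by that of $k[Q]$.  So (3) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further questions}

Theorem~\ref{thm:main} does not say which individual local cohomology
modules have finite Bass numbers when $Q^\sat$ is not simplicial.  Helm
and Miller ask for a combinatorial answer, at least for canonical modules
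\cite[Section~8]{HM}.  For saturated $Q$ and prime support, the method
above reformulates this question.  Let $\pp$ correspond to a face $F$ of
any dimension, and let $J$ be generated by the monomials with nonzero
degrees in $F$.  The proof of Proposition~\ref{prop:dual}, applied to the
\v Cech complex on finitely many such generators, gives
$H^{d-j}_\pp(\omega_R) \cong H^j_J(R)^\vee$ for all $j$.  The Bass
numbers of the left side at $\mm$ are therefore the Betti numbers of
$H^j_J(R)$.  In Corollary~\ref{cor:socle} this module was described by a
single pair of cones $C \subset C'$.  Is there an equally direct
polyhedral test for finiteness when $\dim F > 2$?

\end{document}
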